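\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tO}{\widetilde O}
\newcommand{\poly}{\mathsf{poly}}

\title{Single-dimensional Contract Design:\\ Optimal Running Time and Learning Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider contract design with $n$ actions and $m$ outcomes when the agent's only private information is a cost per unit of effort. Bernasconi, Castiglioni and Celli gave an additive PTAS for this problem. For type distributions of bounded density, they also obtained regret $\tO(\poly(n,m)T^{3/4})$ and sample complexity $\tO(\poly(n,m)\eta^{-4})$, and they asked whether the density assumption is needed.

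We find the optimal exponent in all three results. An $\epsilon$-optimal contract can be computed in time $n^{O(1/\epsilon)}\poly(|\cI|)$ on an instance $\cI$, and under Gap-ETH the exponent cannot be $o(1/\epsilon)$. With $k=\min\{n,m\}$, regret $\tO(nk^{1/3}T^{2/3})$ is attainable with no assumption on the types, even when they are adversarial. Under bounded density the minimax regret is $\widetilde\Theta(\min\{k^{1/3}T^{2/3},T^{3/4}\})$, and this sharper bound fails without the assumption. The minimax sample complexity is $\widetilde\Theta(\min\{k,1/\eta\}\,\eta^{-3})$, with or without a density.
\end{abstract}

\section{Introduction}

A principal who cannot observe what an agent does can still pay for results. The rule that maps outcomes to payments is called a \emph{contract}. Finding a good contract is easy when the agent is known, and hard when the agent has an arbitrary private type \cite{GSW21,CMG22}. Alon, D\"utting and Talgam-Cohen \cite{ADT21} proposed a model between these extremes, in which the type is one number that multiplies the cost of every action.

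For multiplicative approximation, this model is about as hard as the general one \cite{CCLXZ25}. Bernasconi, Castiglioni and Celli \cite{BCC25} showed that it is easier in two other respects. It has an additive PTAS, although no additive FPTAS, and good contracts can be learned at polynomial rates if the types have a bounded density. Their work leaves two questions.
\begin{enumerate}
\item How fast must the running time grow as the additive error shrinks?
\item What are the optimal learning rates, and do they require a bounded density?
\end{enumerate}

\subsection{Our Contributions}

The first part of the paper is about computation. The analysis in \cite{BCC25} uses $1/\delta$ representative types and loses $O(\sqrt\delta)$ in utility. It therefore gives running time $n^{O(1/\epsilon^2)}$, although the theorem there is stated with exponent $O(1/\epsilon)$. We prove the latter bound by adapting the buckets of types to the contract, and we show that it is the right one.

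\begin{informal}[Informal, see Theorems~\ref{thm:ptas} and~\ref{thm:hard}]
Additive error $\epsilon$ can be reached in time $n^{O(1/\epsilon)}\poly(|\cI|)$. Time $f(\epsilon)|\cI|^{o(1/\epsilon)}$ is impossible under Gap-ETH, and there is no additive EPTAS unless $\mathsf{FPT}=\mathsf{W[1]}$.
\end{informal}

The second part is about learning. Let $k=\min\{n,m\}$. Our main result lowers the regret exponent of \cite{BCC25} from $3/4$ to the optimal $2/3$, and it removes every assumption on the types.

\begin{informal}[Informal, see Theorem~\ref{thm:main}]
There is an algorithm with regret $\tO(nk^{1/3}T^{2/3})$ against every sequence of types.
\end{informal}

The algorithm of \cite{BCC25} discretizes the types and runs a misspecified linear bandit. In dimension $d$ the misspecification is amplified by $\sqrt d$, which leads to the exponent $3/4$. We instead randomize the contract, so that the model becomes linear up to an exponentially small error. When a contract moves toward the reward vector, the type that is indifferent between two actions moves by a \emph{translation}, provided that we measure types by the logarithm of the surplus gap between those actions. A smooth random move then acts as a convolution, whose output is almost a piecewise polynomial.

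A second randomization, which rescales the contract, removes the dependence on $n$. We combine it with a multiscale estimator of the agent's expected utility.

\begin{informal}[Informal, see Theorems~\ref{thm:sample}, \ref{thm:density} and~\ref{thm:lower}]
For arbitrary type distributions, the minimax sample complexity is $\widetilde\Theta(\min\{k,1/\eta\}\,\eta^{-3})$. For distributions of bounded density, the minimax regret is $\widetilde\Theta(\min\{k^{1/3}T^{2/3},T^{3/4}\})$.
\end{informal}

One might hope that the last bound holds for all distributions. It does not.

\begin{informal}[Informal, see Theorem~\ref{thm:atoms}]
If the type distribution may have atoms, there are instances with $m=O(\log T)$ and $n=\poly(T)$ on which every algorithm has regret $\Omega(T^{15/22})$.
\end{informal}

Since $15/22>2/3$, some power of $n$ in our main result is unavoidable.

\subsection{Related Works}

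\paragraph{Single-dimensional contract design.}
The closest works are \cite{BCC25} and that of Poiani, Bernasconi and Celli \cite{PBC26}. The latter proves that the regret is $\Theta(T^{2/3})$ for adversarial types when there are \emph{two} actions, by reducing the problem to the choice of one threshold. Up to logarithms, Theorem~\ref{thm:main} extends their upper bound to any number of actions. To our knowledge, the best earlier bound for that case with polynomial dependence on $n$ and $m$ is the one in \cite{BCC25}.

\paragraph{Learning optimal contracts.}
Zhu et al.\ \cite{Zhu23} study arbitrary agents whose actions are unknown to the learner. In that model, Ai, Simchi-Levi and Zhong \cite{ASZ26} show that the regret is $\widetilde\Theta(T^{m/(m+1)})$ for fixed $m$. They exploit the monotonicity of the outcome distribution in the contract; Section~\ref{sec:sample} uses the convex potential behind this monotonicity. D\"utting et al.\ \cite{DFPS25} assume that the learner sees the sampled types.

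\paragraph{Techniques we build on.}
Moving a contract toward the reward vector is due to \cite{DRT21}, and guessing actions before solving a linear program comes from \cite{GSW21,CMG22}. The view of the problem as a linear bandit over types follows \cite{Ber23,BCC25}. We also use exponential weights \cite{BCK12}, phased elimination \cite{LSW20}, and the telescoping idea of multilevel Monte Carlo \cite{Gil08}. Theorem~\ref{thm:lower} runs many copies of the pricing construction of \cite{KL03} in parallel.

\section{Preliminaries}

\subsection{The Principal-Agent Problem}

There are $n\ge2$ actions and $m$ outcomes, with rewards $r\in[0,1]^m$. Action $a$ has an outcome distribution $F_a$ and an effort $c_a\in[0,1]$, and some action has effort $0$. Under a contract $p\in\R^m_{\ge0}$, an agent of type $\theta$ gets $F_a\cdot p-\theta c_a$ from action $a$, and the principal gets $U(p,a)=F_a\cdot(r-p)$. Put
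\[
\phi(p,\theta)=\max_a\,(F_a\cdot p-\theta c_a).
\]
An action is \emph{$\xi$-IC} if it comes within $\xi$ of this maximum. The agent plays a maximizer $b^\theta(p)$. Ties are resolved in the principal's favor, and then by a fixed order. We write $U(p,\theta)=U(p,b^\theta(p))$. As usual, the effort and the expected payment of $b^\theta(p)$ are nonincreasing in $\theta$.

For a distribution $\Gamma$ on $[0,1]$, let $U(p)=\E_{\theta\sim\Gamma}U(p,\theta)$ and $\OPT=\sup_pU(p)$. A contract is \emph{$\epsilon$-optimal} if $U(p)\ge\OPT-\epsilon$.

\subsection{Learning an Optimal Contract}

As in \cite{BCC25,PBC26}, the learner knows $F,c,r$ and is restricted to contracts in $[0,1]^m$, as is the benchmark. In round $t$ the learner posts $p_t$, an agent of type $\theta_t$ responds, and only the outcome is revealed. For types drawn independently from an unknown $\Gamma$, the regret is $R_T=T\cdot\OPT-\E\sum_tU(p_t)$. For a fixed (adversarial) sequence it is
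\[
R_T=\sup_p\sum_tU(p,\theta_t)-\E\sum_tU(p_t,\theta_t).
\]
A bound for all sequences implies the same bound for all $\Gamma$. The sample complexity is the number of rounds needed to output an $\eta$-optimal contract with probability $1-\delta$. The notation $\tO$ hides powers of $\log(nT)$ or of $\log(1/\eta)$.

\subsection{Robustifying a Contract}

For $\lambda\in[0,1]$, let $p^{[\lambda]}=p+\lambda(r-p)$. The next lemma is a variant of \cite[Proposition~2.4]{DRT21}.

\begin{lemma}\label{lem:robust}
Let $\lambda>0$. Suppose that, for the same type, $a$ is $\xi$-IC under $p$ and $a'$ is $\xi'$-IC under $p^{[\lambda]}$. Then
\[
U(p,a')\ge U(p,a)-\frac{\xi+\xi'}{\lambda}\qquad\text{and}\qquad U(p^{[\lambda]},a')\ge U(p,a')-\lambda .
\]
\end{lemma}
\begin{proof}
Passing from $p$ to $p^{[\lambda]}$ adds $\lambda U(p,a)$ to the agent's utility for each action $a$. Adding the two incentive constraints gives the first inequality. The second holds because $U(p^{[\lambda]},a')=(1-\lambda)U(p,a')$ and $U(p,a')\le1$.
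\end{proof}

\section{A Faster Additive PTAS}

We assume an oracle for the probability of an interval of types. A bucket of types may be wide whenever the agent's effort barely changes across it. This lets $O(1/\epsilon)$ buckets do the work of $1/\epsilon^2$.

\begin{theorem}\label{thm:ptas}
For every $\epsilon\in(0,1)$, an $\epsilon$-optimal contract can be computed in time $n^{O(1/\epsilon)}\poly(|\cI|)$.
\end{theorem}
\begin{proof}
Let $N=\lceil2/\epsilon\rceil$ and divide $[0,1]$ into $N^2$ equal cells. The algorithm tries every way of marking at most $\min\{n,N\}$ cells. It cuts $[0,1]$ at the multiples of $1/N$ and at the endpoints of the marked cells, which gives a partition into at most $3N$ intervals. For every assignment of an action $a_I$ to each interval $I$, it solves the linear program
\[
\max_{p\ge0}\ \sum_I\Gamma(I)\,U(p,a_I)\quad\text{such that $a_I$ is $N^{-2}$-IC at both endpoints of $I$, for all $I$.}
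\]
If $\hat p$ attains the largest value $v$ found, the output is $\hat p^{[1/N]}$. The number of programs is at most $(N^2+1)^{\min\{n,N\}}n^{3N}=n^{O(N)}$.

The incentive constraints are affine in $\theta$, so $a_I$ is $N^{-2}$-IC throughout $I$. By Lemma~\ref{lem:robust}, the output has utility at least $v-2/N$.

It remains to show that $v\ge U(p)$ for every $p$. Let $c(\theta)$ be the effort of $b^\theta(p)$. Mark each cell on whose two endpoints $\lfloor Nc(\cdot)\rfloor$ differs. By monotonicity, at most $\min\{n,N\}$ cells are marked. An interval $I$ with endpoints $x<y$ is either one cell, or has both $y-x\le1/N$ and $c(x)-c(y)\le1/N$. In both cases $(y-x)(c(x)-c(y))\le N^{-2}$.

For $\theta,\theta'\in[x,y]$, the action $b^\theta(p)$ is $|\theta-\theta'|\,|c(\theta)-c(\theta')|$-IC for $\theta'$, and hence $N^{-2}$-IC. Let $a_I$ be the action that the principal likes best among $\{b^\theta(p):\theta\in I\}$. Then $p$ is feasible for this program and has value at least $U(p)$.
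\end{proof}

\section{Optimality of the Running Time}

\begin{theorem}\label{thm:hard}
Let $f$ be any computable function. Under Gap-ETH, no algorithm finds an $\epsilon$-optimal contract in time $f(\epsilon)|\cI|^{o(1/\epsilon)}$. Unless $\mathsf{FPT}=\mathsf{W[1]}$, none does so in time $f(\epsilon)|\cI|^{O(1)}$. Both claims hold for finitely supported $\Gamma$.
\end{theorem}

We reduce from the following gap problem. Given a graph $H$ and $q\ge4$, decide whether $H$ has a clique of size $q$ or all its cliques have size less than $q/2$. Under Gap-ETH this cannot be done in time $f(q)|H|^{o(q)}$ \cite{Cha17}. It cannot be done in time $f(q)|H|^{O(1)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$ \cite{Lin21}. It is enough to create a utility gap $\Omega(1/q)$ in an instance of size $\poly(|H|,q)$, since the utility of a given contract is easy to evaluate.

\paragraph{High-Level Construction.}
The agent performs two tasks. A \emph{guard} task forces the highly paid outcomes to form a clique. An \emph{effort} task separates $q$ types, and each type earns the principal a bonus of order $1/q$ if the clique contains a vertex meant for that type.

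\subsection{Proof of Theorem~\ref{thm:hard}}

\paragraph{Construction.}
Let $V=[q]\times V(H)$, and call $i$ the \emph{level} of $(i,u)$. Two distinct elements $(i,u),(i',u')$ \emph{conflict} unless $i\ne i'$ and $uu'$ is an edge. The outcomes $\omega^\star,\omega_0$ have reward $1$. The outcomes $\bar\omega$ and $\omega_v$, for $v\in V$, have reward $0$.

An action consists of one option from each task. We start from the uniform distribution on $\{\bar\omega,\omega^\star\}$, and each option moves some mass away from $\bar\omega$. Efforts and moved masses add up, so the agent solves the two tasks separately. Let $\mu=1/100$ and $u_i=i/q$.
\begin{itemize}
\item \emph{Guard task.} The idle option has effort $0$ and moves nothing. The \emph{good} option moves $1/8$ to each of $\omega^\star$ and $\omega_0$. For each singleton and each conflicting pair in $V$, a \emph{bad} option moves $1/8$ to each corresponding $\omega_v$. Good and bad options have effort $1/8$.
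\item \emph{Effort task.} For $0\le i\le q$, the \emph{plain} option of level $i$ has effort $\mu(u_i+u_i^2)$ and moves $\mu u_i$ to $\omega_0$. For $v\in V$ of level $i$, the \emph{vertex} option $v$ has the same effort. It moves $\mu(u_i-q^{-2})$ to $\omega_0$, $\mu q^{-2}$ to $\omega_v$, and $\mu/q$ to $\omega^\star$.
\item \emph{Types.} Let $\theta_i=1/(1+2u_i)\in[1/3,1]$. Type $\theta_0=1$ has probability $3/4$, and each of $\theta_1,\dots,\theta_q$ has probability $1/(4q)$.
\end{itemize}
Given a contract, let $x,y,z_v$ be the payments on $\omega^\star,\omega_0,\omega_v$, each minus $p_{\bar\omega}$. Let $\bar p=(p_{\omega^\star}+p_{\bar\omega})/2$. Then $|x|\le2\bar p$ and $y,z_v\ge-2\bar p$. The principal's utility is $1/2-\bar p$ plus the gains from the two tasks. Type $\theta_i$ values the plain option of level $j$ at
\begin{equation}\label{eq:plain}
\mu\big[(y-1)u_j+\theta_iu_i^2-\theta_i(u_j-u_i)^2\big],
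\end{equation}
and values a vertex option $v$ of that level higher by
\begin{equation}\label{eq:vertex}
\mu\big[(z_v-y)/q^2+x/q\big].
\end{equation}

\paragraph{If analysis.}
A $q$-clique gives conflict-free elements $v_1,\dots,v_q$, one per level. Pay $1$ on $\omega_0,\omega_{v_1},\dots,\omega_{v_q}$ and $0$ elsewhere. Every type takes the good option, and type $\theta_i$ takes option $v_i$ for $i\ge1$. The utility is
\[
\frac58+\frac\mu4\Big(\frac1q-\frac1{q^2}\Big)\ge\frac58+\frac{3\mu}{16q}.
\]

\paragraph{Only if analysis.}
Suppose that all cliques are smaller than $q/2$, and let $U(p)\ge5/8$. A plain option gains the principal at most $\mu(1-y)_+$. A vertex option gains at most $\mu[(1-y)_++\bar p+1/q]$.

A chosen guard option has nonnegative payment, so it gains at most $1/4$, and at most $0$ unless it is good. If $\theta_0$ did not take the good option, we would have $U(p)\le\frac12-\bar p+\frac1{16}+\mu(2+3\bar p)<\frac58$. So $\theta_0$ takes it. This means that $e:=x+y-1\ge0$, that $z_v\le1+e$ for all $v$, and that $z_v+z_{v'}\le1+e$ for conflicting pairs. All types then take the good option. Since $1-y\le x\le2\bar p$,
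\begin{equation}\label{eq:no}
U(p)\le\frac58-(1-3\mu)\bar p-\frac e8+\frac\mu q\,\Pr[\text{a vertex option is taken}].
\end{equation}
It follows that $\bar p\le2\mu/q$ and $e\le8\mu/q$. Hence $|x|\le0.04/q$ and $|y-1|\le0.12/q$.

Because $z_v-y\le x$, the advantage \eqref{eq:vertex} is at most $0.08\mu/q^2$. By \eqref{eq:plain}, type $\theta_i$ loses at least $(1/3-0.12)\mu/q^2$ by leaving level $i$, so it stays there. If it takes option $v$, then \eqref{eq:vertex} is nonnegative, so $z_v\ge y-q|x|>0.9$. Two such elements cannot conflict. Thus fewer than $q/2$ of the types $\theta_1,\dots,\theta_q$ take vertex options, and \eqref{eq:no} gives $U(p)\le\frac58+\frac{\mu}{8q}$. The gap between the two cases is $\mu/(16q)$. \qed

\section{Learning Contracts at the Optimal Rates}

\subsection{Setting and Tools}

All contracts now lie in $[0,1]^m$. As in \cite{BCC25}, our learning algorithms need not run in polynomial time.

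A family $(f_p)$ of functions of $\theta\in[0,1]$ is \emph{$(d,\zeta)$-linear} if there are known vectors $x(p)\in\R^d$ and a bounded map $\psi:[0,1]\to\R^d$ with $|f_p(\theta)-\langle x(p),\psi(\theta)\rangle|\le\zeta$ for all $p$ and $\theta$. We may assume that the vectors $x(p)$ span $\R^d$. For finitely many of them, the Kiefer--Wolfowitz theorem \cite{KW60} gives a distribution $\pi$ such that
\begin{equation}\label{eq:kw}
x(p)^\top M^{-1}x(p)\le d\quad\text{for all }p,\qquad\text{where }M=\E_{p\sim\pi}\,x(p)x(p)^\top .
\end{equation}

Let $W$ be a sum of $L\ge6$ independent uniform variables on $[0,1]$. The next lemma is our source of linearity.

\begin{lemma}\label{lem:smooth}
Let $h>0$, and let $g$ be measurable with $|g|\le B$ on $[x_0,\infty)$. On $[x_0,x_0+h]$, the function $x\mapsto\E\,g(x+hW)$ is within $B/L!$ of a polynomial of degree less than $L$.
\end{lemma}
\begin{proof}
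Averaging a function over $[x,x+h]$ and then differentiating gives its difference quotient with step $h$. So the $(L-1)$-th derivative of our function is Lipschitz with constant $B(2/h)^L$. Taylor expansion at the midpoint has error at most $B(2/h)^L(h/2)^L/L!$.
\end{proof}

The vectors $Fp$ lie in $[0,1]^n$ and in a subspace of dimension at most $k$. By the usual volume bound, for $\alpha\le1/2$ there is a set $\cN_0$ of contracts with $\log|\cN_0|=O(k\log(1/\alpha))$ such that
\begin{equation}\label{eq:net}
\text{every contract $p^*$ has some $p\in\cN_0$ with }\|F(p-p^*)\|_\infty\le\alpha^2 .
\end{equation}

\subsection{A No-Regret Algorithm for Arbitrary Types}

\begin{theorem}\label{thm:main}
There is an algorithm with $R_T=\tO(nk^{1/3}T^{2/3})$ for every sequence of types.
\end{theorem}

We use the standard guarantee for adversarial linear bandits \cite{BCK12}, allowing for noise and a small model error. Appendix~\ref{app:exp} contains a proof.

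\begin{lemma}\label{lem:exp}
Consider $K\ge2$ arms. Suppose that arm $p$ returns in round $t$ a value in $[-1,1]$ with conditional mean $f_p(\theta_t)$, where $(f_p)$ is $(d,\zeta)$-linear. Some algorithm has expected regret $O(\sqrt{dT\log K}+\zeta T^2)$ against the best arm.
\end{lemma}

Fix $\alpha\le1/2$, and let $L=\lceil3\ln(nT)\rceil+6$ and $h=\alpha/((2n+1)L)$. For a contract $p$, write
\[
u_a=U(p,a),\qquad S_a(\theta)=F_a\cdot r-\theta c_a,\qquad p(s)=r-s(r-p)=p^{[1-s]}.
\]
Under $p(s)$, the agent's utility for $a$ is $S_a(\theta)-su_a$. The surplus $S_a$ does not depend on the contract.

Call $a$ \emph{active at $s$} if it maximizes $S_a(\theta)-su_a$ for some $\theta\in\R$. The pairs $(s,\theta)$ at which $a$ is a maximizer form a convex set, so $a$ is active on an interval of values of $s$. These intervals have at most $2n$ endpoints in total. We can therefore choose $z_p$ with $(z_p,z_p+Lh)\subseteq(\alpha,2\alpha)$ so that the set of actions active at $s=e^{-z}$ is the same for all $z\in(z_p,z_p+Lh)$.

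\paragraph{The algorithm.}
Run the algorithm of Lemma~\ref{lem:exp} with arm set $\cN_0$. When it selects $p$:
\begin{enumerate}
\item draw $W$ and set $s=e^{-z_p-hW}$;
\item post $p(s)$ and observe the outcome $\omega$;
\item return $r_\omega-p_\omega$ as the value of the arm.
\end{enumerate}
Against type $\theta$, the returned value has mean $f_p(\theta)=\E\,u_{b^\theta(p(s))}$.

\begin{lemma}\label{lem:pairs}
The family $(f_p)$ is $(d,\zeta)$-linear with $d=O(n^2L^2/h)$ and $\zeta=ne^{1-L}$.
\end{lemma}
\begin{proof}
Fix $p$. Two active actions with the same effort define the same line in $\theta$, so we keep one of them. List the remaining ones as $a_1,\dots,a_\ell$ by increasing effort. Put $\Delta S_j=S_{a_{j+1}}-S_{a_j}$ and $\Delta u_j=u_{a_{j+1}}-u_{a_j}$. Each of these lines touches the upper envelope, so the crossing points of consecutive lines are nonincreasing in $j$. Hence, throughout the range of $s$,
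\[
\phi(p(s),\theta)=S_{a_1}(\theta)-su_{a_1}+\sum_{j<\ell}\big(\Delta S_j(\theta)-s\Delta u_j\big)_+ .
\]
Fix $\theta$. For all but finitely many $s$, every best response $b$ satisfies $u_b=-\partial_s\phi(p(s),\theta)$. Since $s$ has a density,
\begin{equation}\label{eq:pairs}
f_p(\theta)=u_{a_1}+\sum_{j<\ell}\Delta u_j\,\Pr\big[e^{z_p+hW}\Delta S_j(\theta)>\Delta u_j\big].
\end{equation}

For each pair of actions, with surplus gap $\Delta S$, partition the types as follows. One class is $\{|\Delta S(\theta)|<e^{-L}\}$. Each other class fixes the sign of $\Delta S(\theta)$ and confines $y=\ln|\Delta S(\theta)|\in[-L,1]$ to an interval of length $h$. Consider the functions that are constant on the first class and are polynomials in $y$ of degree less than $L$ on each other class. They form a space of dimension $O(L^2/h)$ that does not depend on $p$.

We claim that each term of the sum in \eqref{eq:pairs} is within $e^{1-L}$ of the space for its pair. On a class of the second kind, the probability equals $\E\,g(y+hW)$ for a $\{0,1\}$-valued $g$. Lemma~\ref{lem:smooth} then gives error at most $2/L!\le e^{1-L}$. On the first class, either $|\Delta u_j|\le e^{1-L}$ and the term is that small, or the probability is the constant $\one[\Delta u_j<0]$, because $z_p+hW\le1$. Adding up the spaces of all pairs proves the lemma.
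\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p^*$ be any contract and take $p\in\cN_0$ as in \eqref{eq:net}. For every $\theta$, the action $b^\theta(p^*)$ is $2\alpha^2$-IC under $p$, and its value to the principal changes by at most $\alpha^2$. Since $1-s\in[\alpha/2,2\alpha]$, Lemma~\ref{lem:robust} gives $f_p(\theta)\ge U(p^*,\theta)-5\alpha$. By the same lemma, playing any arm $p'$ earns at least $f_{p'}(\theta)-2\alpha$ in expectation. Lemmas~\ref{lem:exp} and~\ref{lem:pairs} now yield
\[
R_T\le7\alpha T+O\Big(\sqrt{dT\log|\cN_0|}+1\Big)=\tO\Big(\alpha T+\sqrt{n^3kT/\alpha}\Big).
\]
Take $\alpha=n(k/T)^{1/3}$. If this exceeds $1/2$, the theorem is trivial.
\end{proof}

\subsection{Sample Complexity}\label{sec:sample}

From here on, the types are drawn from an arbitrary distribution $\Gamma$.

\begin{theorem}\label{thm:sample}
An $\eta$-optimal contract can be found with probability $1-\delta$ in $\tO\big((\min\{k,1/\eta\}+\log(1/\delta))\,\eta^{-3}\big)$ rounds.
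\end{theorem}

We work with the agent's expected utility $\Phi(p)=\E_\theta\,\phi(p,\theta)$, whose increments can be observed. Along the segment from $p$ to $p'$, the derivative of $\phi(\cdot,\theta)$ is $F_b\cdot(p'-p)$ almost everywhere, where $b$ is the best response. A \emph{segment query} posts a uniformly random point of the segment and records $p'_\omega-p_\omega$. It is an unbiased sample of $\Phi(p')-\Phi(p)$, of magnitude at most $\|p'-p\|_\infty$.

Let $\alpha$ be smaller than a suitable absolute constant, and define
\[
V(p)=\frac{\Phi(p^{[\alpha]})-\Phi(p)}{\alpha}.
\]
The numerator for type $\theta$ lies between $\alpha U(p,b^\theta(p))$ and $\alpha U(p,b^\theta(p^{[\alpha]}))$. Therefore
\begin{equation}\label{eq:sandwich}
U(p)\le V(p)\le U(p^{[\alpha]})+\alpha .
\end{equation}

\begin{lemma}\label{lem:net}
There is a set $\cN$ of contracts with $\log|\cN|=O(\min\{k\log(1/\alpha),1/\alpha\})$ such that $\max_{\cN}V\ge\OPT-2\alpha$ for every $\Gamma$.
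\end{lemma}
\begin{proof}
By \eqref{eq:sandwich}, it suffices to approximate both $\phi(p,\cdot)$ and $\phi(p^{[\alpha]},\cdot)$ uniformly within $\alpha^2$, for every $p$. The set $\cN_0$ does this. Alternatively, these are convex $1$-Lipschitz functions from $[0,1]$ to $[0,1]$. Such functions can be split into $e^{O(1/\alpha)}$ classes of uniform diameter $\alpha^2$ \cite{Bro76}. Take one contract for each pair of classes that occurs.
\end{proof}

We now smooth by rescaling the contract. Let $L=\lceil6\log_2(1/\alpha)\rceil$, and for $h\in[0,1]$ put
\[
\Phi_h(p)=\E\,\Phi(e^{-hW}p),\qquad V_h(p)=\frac{\Phi_h(p^{[\alpha]})-\Phi_h(p)}{\alpha},
\]
so that $V_0=V$.

\begin{lemma}\label{lem:scale}
For $h\in(0,1]$, the functions $\theta\mapsto\E\,\phi(e^{-hW}p,\theta)$ form an $(O(L^2/h),2^{-L})$-linear family. Hence $V_h$ is within $2\alpha^5$ of a linear function of $O(L^2/h)$ known features of $p$.
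\end{lemma}
\begin{proof}
On $[0,e^{-L})$ each function is constant up to $e^{-L}$. For $\theta=e^x$, homogeneity of $\phi$ shows that the function equals $e^x\,\E\,g(x+hW)$, where $g(y)=e^{-y}\phi(p,e^y)\in[0,e^{-y}]$. Cut $[-L,0]$ into intervals of length at most $h$. On each of them, Lemma~\ref{lem:smooth} approximates the function by $e^x$ times a polynomial of degree less than $L$, with error at most $e/L!\le2^{-L}$. The claim about $V_h$ follows by averaging over $\theta$.
\end{proof}

A small $h$ makes $V_h$ close to $V$, but it also makes the dimension large. The remedy is that the \emph{difference} between two fine scales can be sampled with very little noise.

\begin{lemma}\label{lem:estimate}
Let $\cS$ be a finite set of contracts, $h\in[\alpha^2,\alpha]$, $\epsilon\in[\alpha,1]$, and $\kappa=\log(2|\cS|/\delta)$. With probability $1-\delta$, we can estimate $V$ on all of $\cS$ within $\epsilon$. Up to powers of $\log(1/\alpha)$, this takes
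\begin{itemize}
\item $\kappa/(h\epsilon^2)$ \emph{main} rounds, which post contracts $p^{[\lambda]}$, and
\item $\kappa h/(\alpha\epsilon)^2+\kappa/\alpha^2$ \emph{correction} rounds, which post contracts $s\,p^{[\lambda]}$,
\end{itemize}
where always $p\in\cS$, $\lambda\in[0,\alpha]$ and $s\in[1-Lh,1]$.
\end{lemma}
\begin{proof}
Given features in $\R^d$ on $\cS$, take $\pi$ and $M$ from \eqref{eq:kw}. For $f:\cS\to\R$, define
\[
(\Pi f)(p)=\E_{p'\sim\pi}\big[x(p)^\top M^{-1}x(p')\,f(p')\big].
\]
The operator $\Pi$ fixes linear functions. The weight $x(p)^\top M^{-1}x(p')$ has magnitude at most $d$ and second moment at most $d$. In particular, $\|\Pi f\|_\infty\le\sqrt d\,\|f\|_\infty$. Suppose that we can draw unbiased samples of $f(p')$ of magnitude at most $B$. By Bernstein's inequality and a union bound,
\begin{equation}\label{eq:bern}
O\big(d\kappa\,(B^2/\epsilon^2+B/\epsilon)\big)
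\end{equation}
samples estimate $\Pi f$ on $\cS$ within $\epsilon$, with probability $1-\delta$.

Let $h_j=2^{-j}h$, and let $J$ be the first index with $h_J\le\alpha^4$. Let $\Pi_0$ use the features of $V_{h_0}$. For $j\ge1$, let $\Pi_j$ use those of $V_{h_j}$ and $V_{h_{j-1}}$ together. The dimension of $\Pi_j$ is $O(L^2/h_j)$. We telescope $V_{h_J}$, apply Lemma~\ref{lem:scale} to each term, and use $|V-V_{h_J}|\le2Lh_J/\alpha$. This gives
\[
\Big\|V-\Pi_0V-\Pi_0(V_{h_0}-V)-\sum_{j=1}^J\Pi_j(V_{h_j}-V_{h_{j-1}})\Big\|_\infty=O(L^2\alpha^3)\le\frac\alpha2 .
\]
We estimate each of the $J+2$ projected terms within $\epsilon/(2J+4)$, with failure probability $\delta/(J+2)$.

A segment query from $p$ to $p^{[\alpha]}$, divided by $\alpha$, samples $V(p)$ with $B=1$. These are the main rounds. To sample $V_{h'}(p)-V_{h''}(p)$, draw $W$ and a uniform $q\in\{p^{[\alpha]},p\}$. Query the segment from $e^{-h''W}q$ to $e^{-h'W}q$, and multiply the result by $2/\alpha$ if $q=p^{[\alpha]}$ and by $-2/\alpha$ otherwise. Here $B=2L|h'-h''|/\alpha$, which is at most $2Lh_j/\alpha$ for the correction that uses $\Pi_j$. Substituting in \eqref{eq:bern} and summing over $j$ gives the stated counts.
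\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We may assume that $\eta$ is small. Apply Lemma~\ref{lem:estimate} to $\cN$ with $\alpha=h=\epsilon=\eta/5$, which takes $\tO(\kappa/\alpha^3)$ rounds. If $p$ maximizes the estimate, then $V(p)\ge\OPT-4\alpha$. By \eqref{eq:sandwich}, the contract $p^{[\alpha]}$ is $\eta$-optimal.
\end{proof}

\subsection{Regret Bounds That Do Not Grow with the Number of Actions}

\begin{theorem}\label{thm:density}
There is an algorithm with
\[
R_T=\tO\big(\beta\min\{k^{1/3}T^{2/3},\,T^{3/4}\}\big)
\]
whenever $\Gamma$ has density at most $\beta$. It need not know $\beta$. With different parameters, it has $R_T=\tO(k^{3/10}T^{7/10})$ for every $\Gamma$.
\end{theorem}

The density enters only through the price of rescaling a contract. We put $\beta=\infty$ when there is no bounded density.

\begin{lemma}\label{lem:price}
For every contract $q$ and all $\lambda,\sigma\in(0,1)$,
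\[
U\big((1-\sigma)q^{[\lambda]}\big)\ge U(q)-\lambda-\frac{\sigma\min\{1,\beta\sigma\}}{\lambda}.
\]
\end{lemma}
\begin{proof}
Let $s=1-\sigma$, $a'=b^\theta(sq^{[\lambda]})$, $a''=b^\theta(q^{[\lambda]})$ and $D=(F_{a''}-F_{a'})\cdot q^{[\lambda]}\le1$. Optimality of $a'$ gives $sD\le\theta(c_{a''}-c_{a'})$. So $a'$ is $\sigma D$-IC under $q^{[\lambda]}$, and in particular $D\ge0$. Lower payments only help the principal for a fixed action, so Lemma~\ref{lem:robust} bounds the loss by $\lambda+\sigma\,\E D/\lambda$.

Let $P(\theta)\in[0,1]$ be the expected payment to type $\theta\ge0$ under $q^{[\lambda]}$. Since $a'$ is a best response of type $\theta/s$ to $q^{[\lambda]}$, we have $D=P(\theta)-P(\theta/s)$ for almost every $\theta$. Thus
\[
\E D\le\beta\Big(\int_0^1P-s\int_0^{1/s}P\Big)\le\beta\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $\alpha$ and $h\in[\alpha^2,\alpha]$, and let $\cQ_0=\{p^{[\alpha]}:p\in\cN\}$. For $\ell=0,1,\dots$, as long as $\epsilon_\ell=2^{-\ell}\ge\alpha$, run the following phase.
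\begin{enumerate}
\item Put $\cS_\ell=\{q^{[\alpha]}:q\in\cQ_\ell\}$.
\item Use Lemma~\ref{lem:estimate} with $\delta=1/T$ to compute an estimate $\widehat V$ of $V$ on $\cS_\ell$ within $\epsilon_\ell$.
\item Put $\cQ_{\ell+1}=\{p^{[\alpha]}:p\in\cS_\ell,\ \widehat V(p)\ge\max\widehat V-2\epsilon_\ell\}$.
\end{enumerate}
After the last phase, keep posting any member of the final set.

Failed estimates contribute $\tO(1)$ to the regret, so assume that none fails. The maximizer of $V$ on $\cS_\ell$ then passes the test in step~3. By \eqref{eq:sandwich} and Lemma~\ref{lem:robust}, applying $p\mapsto p^{[\alpha]}$ twice lowers $V$ by at most $2\alpha$. Hence $\max_{\cS_\ell}V\ge\OPT-(2\ell+4)\alpha$. Every contract that passes the test is within $4\epsilon_\ell$ of this maximum. By \eqref{eq:sandwich}, all members of $\cQ_\ell$ are therefore $\tO(\epsilon_\ell)$-optimal, for every $\ell$.

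Phase $\ell$ posts contracts $s\,q^{[\lambda]}$ with $q\in\cQ_\ell$ and $\lambda\in[\alpha,2\alpha]$. A main round has $s=1$ and costs $\tO(\epsilon_\ell)$. By Lemma~\ref{lem:price}, a correction round costs $\tO(\epsilon_\ell+h\min\{1,\beta h\}/\alpha)$, and no round costs more than $2$. Multiplying by the counts in Lemma~\ref{lem:estimate} and using $h\le\alpha\le\epsilon_\ell$, we get
\[
R_T=\tO\Big(\alpha T+\min\{k,1/\alpha\}\Big[\frac1{\alpha h}+\frac{h^2\min\{1,\beta h\}}{\alpha^5}\Big]\Big).
\]
For the first claim take $h=\alpha=\min\{(k/T)^{1/3},T^{-1/4}\}$. For the second take $\alpha=(k/T)^{3/10}$ and $h=\alpha^{4/3}$. If $\alpha$ is not small enough for Lemma~\ref{lem:estimate}, both claims are trivial.
\end{proof}

\subsection{Lower Bounds}

For constant $\beta$ and $\delta$, Theorem~\ref{thm:sample} and the first claim of Theorem~\ref{thm:density} are tight in all other parameters, up to logarithms.

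\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $m\ge3$, and let $T$ and $1/\eta$ exceed an absolute constant. On instances of this size whose type density is at most $3$, the minimax regret is $\Omega(\min\{k^{1/3}T^{2/3},T^{3/4}\})$. Finding an $\eta$-optimal contract with probability $1/2$ requires $\Omega(\min\{k,1/\eta\}\,\eta^{-3})$ rounds.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It embeds $\Theta(k)$ pricing problems in one instance, and each of them leaves only a faint trace in the outcome.

\begin{theorem}\label{thm:atoms}
For all large $T$ there are $F,c,r$ with $m=O(\log T)$ and $n=O(T^{5/11})$ such that every algorithm has regret $\Omega(T^{15/22})$ for some $\Gamma$.
\end{theorem}

The proof is in Appendix~\ref{app:atoms}. A heavy atom makes rescaling expensive. Two light atoms are hidden at mirror-image positions, so that their effects on the outcome nearly cancel unless the contract is rescaled.

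\section{Discussion and Future Work}

The exponent $\Theta(1/\epsilon)$ is optimal for computation under Gap-ETH. The exponent $2/3$ is optimal for regret bounds that are polynomial in the instance size, whatever the types. A bounded density does not change the minimax sample complexity, but it does allow the regret to stop growing with $n$.

Two gaps remain when the density is unbounded. We have not determined the right power of $n$ in Theorem~\ref{thm:main}. Also, among bounds of the form $\poly(m,\log n)\,T^\gamma$, we only know that the best exponent lies between $15/22$ and $7/10$.

\appendix

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

Let $\nu=\sqrt{\log K/(dT)}$. We may assume that $\nu d\le1/2$, since otherwise the bound is trivial. This also gives $1/\nu=O(T)$. In round $t$, let $Q_t(p)\propto\exp(\nu\sum_{i<t}\widehat Y_i(p))$ and draw the arm $p_t$ from $P_t=(1-\nu d)Q_t+\nu d\,\pi$, with $\pi$ as in \eqref{eq:kw}. After seeing the value $Y_t$, set
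\[
\widehat Y_t(p)=x(p)^\top M_t^{-1}x(p_t)\,Y_t,\qquad M_t=\E_{p\sim P_t}\,x(p)x(p)^\top .
\]
By \eqref{eq:kw}, $|x(p)^\top M_t^{-1}x(p')|\le1/\nu$. So $|\nu\widehat Y_t|\le1$, and the conditional mean of $\widehat Y_t(p)$ is within $\zeta(1+1/\nu)$ of $f_p(\theta_t)$. The exponential-weights inequality states that, for every $p$,
\[
\sum_t\widehat Y_t(p)-\sum_t\langle Q_t,\widehat Y_t\rangle\le\frac{\log K}\nu+\nu\sum_t\langle Q_t,\widehat Y_t^2\rangle .
\]
Here $\langle Q_t,\widehat Y_t^2\rangle\le2\,x(p_t)^\top M_t^{-1}x(p_t)$, which has mean $2d$. Playing $P_t$ in place of $Q_t$ costs at most $2\nu d$ per round. The regret is thus at most $\log K/\nu+4\nu dT+2\zeta(1+1/\nu)T$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\paragraph{Construction.}
Let $1\le q\le\min\{n-1,m-2\}$, and put
\[
D=\frac1{8(q+1)},\qquad\lambda=\frac D5,\qquad\Delta=\frac1{4q},\qquad\ell_j=\frac12-jD\quad(0\le j\le q+1).
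\]
The outcome $\omega^\star$ has reward $1$, and $\bar\omega,\omega_1,\dots,\omega_q$ have reward $0$. Action $a_0$ has effort $0$ and always gives $\bar\omega$. Action $a_i$, for $i\le q$, performs \emph{units} $1,\dots,i$. Unit $j$ takes effort $\Delta$, and it moves mass $2\ell_j\Delta$ from $\bar\omega$ to $\omega^\star$ and mass $\lambda\Delta$ from $\bar\omega$ to $\omega_j$. We pad the instance with copies of $a_0$ and with outcomes of probability zero.

Given a contract, let $\tau_j\ge0$ be the threshold below which types perform unit $j$. Then $\phi(p,\theta)=p_{\bar\omega}+\Delta\sum_j(\tau_j-\theta)_+$. If the types have a continuous distribution function $G$, it follows that
\begin{equation}\label{eq:units}
U(p)=-p_{\bar\omega}+\Delta\sum_{j=1}^qG(\tau_j)(2\ell_j-\tau_j).
\end{equation}
Let $x$ and $z_j$ be the payments on $\omega^\star$ and $\omega_j$, minus $p_{\bar\omega}$. Unit $j$ pays $2\ell_jx+\lambda z_j$ per unit of effort. If $x<1/4$, all thresholds are below $3/8$. If $x\ge1/4$, these rates exceed $1/6$ and decrease by at least $D/2-\lambda>\lambda$ at each step, so they are the thresholds. In both cases, each \emph{window} $[\ell_j,\ell_j+\lambda]$ with $1\le j\le q$ contains at most one threshold.

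Define $G_0(\tau)=\tau$ on $[0,1]\setminus[3/8,1/2]$, and on $[3/8,1/2]$ put
\[
G_0(\tau)=\min_{0\le j\le q+1}\frac{\ell_j^2}{2\ell_j-\tau}=\tau+\min_{0\le j\le q+1}\frac{(\tau-\ell_j)^2}{2\ell_j-\tau}.
\]
This function is continuous, with slopes in $[0.64,2.25]$. The denominators lie in $[1/4,5/8]$, so index $j$ attains the minimum on window $j$. Hence $G_0(\tau)(2\ell_j-\tau)\le\ell_j^2$ for all $\tau$, with equality on window $j$.

Split every window into $M\ge64$ equal cells and let $\epsilon=\lambda/(4M)$. In each window, choose one cell uniformly and independently. Add to $G_0$ a tent of height $\epsilon$ and slopes $\pm1/2$ on each chosen cell. The result is a distribution function with density at most $3$.

\paragraph{Utility.}
Let $B=\Delta\sum_{j=1}^q\ell_j^2$. With $x=1/2$ and $p_{\bar\omega}=0$, we can place each $\tau_j$ at the peak of tent $j$. So $\OPT\ge B+\epsilon/16$. If a fraction $H$ of the chosen cells contain a threshold of $p$, then \eqref{eq:units} gives $U(p)\le B+\epsilon H/4$. The contract is thus suboptimal by at least $\epsilon(1/16-H/4)$.

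\paragraph{Information.}
Fix a window and the tents in all other windows. Let $\mathbb P_0$ be the law of the interaction with no tent in this window, and let $\mathbb P_c$ be the law with a tent in cell $c$. A round distinguishes them only if some $\tau_i$ lies in $c$, and then $x\ge1/4$. In such a round, the probabilities of $\omega^\star$ and $\bar\omega$ are $\Omega(1)$ and change by $O(\Delta\epsilon)$. The probability of $\omega_i$ is at least $\lambda\Delta/6$ and changes by at most $\lambda\Delta\epsilon$. Bounding KL by $\chi^2$, the round contributes $O(\epsilon^2/q^2)$.

Each round meets at most one cell of the window. So the average of $\mathrm{KL}(\mathbb P_0\|\mathbb P_c)$ over $c$ is $O(T\epsilon^2/(q^2M))=O(T\epsilon^3/q)$. Let $X_c\ge0$ be any statistics with $\sum_cX_c\le1$. By the inequalities of Pinsker and Jensen,
\[
\frac1M\sum_c\E_cX_c\le\frac1M+O\Big(\sqrt{T\epsilon^3/q}\Big)\le\frac1{32},
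\]
provided that $T\le c_0q/\epsilon^3$ for a small constant $c_0$.

\paragraph{Conclusion.}
Let $X_c$ be the fraction of rounds with a threshold in $c$. Then the time average of $H$ has mean at most $1/32$, and the regret is $\Omega(\epsilon T)$. Choose $q=\Theta(\min\{k,T^{1/4}\})$ and $\epsilon=\Theta((q/T)^{1/3})$, with constants for which $M\ge64$ and $T\le c_0q/\epsilon^3$.

For sample complexity, choose $q=\Theta(\min\{k,1/\eta\})$ and $\epsilon=\Theta(\eta)$, with $\epsilon\ge32\eta$ and $M\ge64$. Let $X_c$ indicate that the output contract has a threshold in $c$. An $\eta$-optimal output needs $H\ge1/8$. By Markov's inequality, this has probability at most $1/4$ when $T\le c_0q/\epsilon^3$. \qed

\section{Proof of Theorem~\ref{thm:atoms}}\label{app:atoms}

\paragraph{Construction.}
Fix small absolute constants $1\gg\rho\gg\nu\gg\mu$, chosen in this order. Let $w$ be a small parameter, and put $\gamma=w^6$, $\eta=w^7$ and $K=\lceil w^{-10}\rceil$. Let $t_1,\dots,t_K$ be equally spaced in $[1/5,2/5]$, and let $\bar t_j=1-t_j$. For an even $D=O(\log K)$, choose sets $C_1,\dots,C_K\subset\{\omega_1,\dots,\omega_D\}$ of size $D/2$ with pairwise intersections at most $3D/8$. Random sets have this property.

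The outcome $\bar\omega$ has reward $0$, and $\omega^\star,\omega_0,\omega_1,\dots,\omega_D$ have reward $1$. The idle action has effort $0$. It puts mass $1/4$ on $\omega^\star$, $\nu$ on $\omega_0$, $\nu/D$ on each of $\omega_1,\dots,\omega_D$, and the rest on $\bar\omega$.

Let $(t_{j,1},t_{j,2},t_{j,3})=(t_j,\bar t_j,1)$ and $(w_1,w_2,w_3)=(w,w,w^3)$. For $j\in[K]$ and $e\in\{0,1,2\}^3$, action $(j,e)$ has effort $2\rho+\mu(e_1+e_2+e_3)$. Relative to the idle action, it moves the following masses from $\bar\omega$:
\begin{itemize}
\item $\rho$, spread evenly over $C_j$;
\item $\rho+\mu\sum_\ell e_\ell t_{j,\ell}$ to $\omega_0$;
\item $\rho+\mu\sum_\ell w_\ell\one[e_\ell=1]$ to $\omega^\star$.
\end{itemize}

The reference distribution $\Gamma_0$ has an atom of mass $3/4$ at $1$ and density $1/4$ on $[0,1]$. For $i\in[K]$, we obtain $\Gamma_i$ from $\Gamma_0$ by moving a fraction $\bar t_i$ of the mass of $[t_i-\gamma,t_i+\gamma]$ to its center, and a fraction $t_i$ of the mass of $[\bar t_i-\gamma,\bar t_i+\gamma]$ to its center. The two new atoms have total mass $\gamma/2$. We write $U_i$ and $\OPT_i$ for utilities under $\Gamma_i$.

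Given a contract, let $x$, $y$ and $s_j$ be the payment on $\omega^\star$, the payment on $\omega_0$, and the average payment on $C_j$, each minus $p_{\bar\omega}$. Put $\bar p=p_{\omega^\star}+p_{\bar\omega}\ge|x|$. Relative to idling, type $\theta$ values $(j,e)$ at
\begin{equation}\label{eq:probe}
\rho(x+y+s_j-2\theta)+\mu\sum_\ell\big[e_\ell(t_{j,\ell}\,y-\theta)+w_\ell\,x\,\one[e_\ell=1]\big].
\end{equation}
For fixed $j$, the coordinate $e_\ell$ drops from $2$ to $1$ and then to $0$ as $\theta$ crosses the thresholds $t_{j,\ell}\,y\mp w_\ell x_+$.

Paying $1$ on $\omega_0$ and on $C_i$, and $0$ elsewhere, earns $B:=\frac14+\frac\nu2+\rho+\frac34\mu w^3$ under $\Gamma_0$. Under $\Gamma_i$ the new atoms choose $e_1=1$ and $e_2=1$ respectively, so
\begin{equation}\label{eq:opti}
\OPT_i\ge B+\mu\eta/2 .
\end{equation}

Put $\Delta(p)=B-U_0(p)$. Call $p$ \emph{regular} if type $1$ plays some $(j,e)$, $\bar p\le1/100$, and the average payment $z$ on $\{\omega_1,\dots,\omega_D\}\setminus C_j$ is at most $1/100$.

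\begin{lemma}\label{lem:cost}
If $p$ is not regular, then $\Delta(p)=\Omega(1)$. If $p$ is regular, then all types choose the same index $j$, and
\[
\Delta(p)\ge\bar p/16+\tfrac34\mu w^3\,\one[1-y>w^3x].
\]
\end{lemma}
\begin{proof}
A non-idle action adds at most $3\rho+O(\mu)$ to the expected reward. If it is chosen, it does not lower the payment. So if type $1$ idles, then $U_0(p)\le\frac14+2\nu+\frac34\rho+O(\mu)\le B-\rho/8$.

Suppose that type $1$ plays $(j,e)$. Since $y,s_j\le1$, \eqref{eq:probe} gives $(1-y)+(1-s_j)\le2\bar p$. The principal's utility for the idle action is therefore at most
\[
\tfrac14+2\nu-\tfrac14\bar p-\nu(1-2\bar p)-\tfrac\nu2(1-2\bar p+z)\le\tfrac14+\tfrac\nu2-\tfrac18\bar p-\tfrac\nu2z .
\]
Every type is paid at least as much as type $1$, hence at least $2\rho$ more than for idling. So each type adds at most $\rho+O(\mu)$ to this utility. The first claim follows.

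If $p$ is regular, then $s_j\ge0.98$, while $s_{j'}\le0.76$ for $j'\ne j$. As $\mu\ll\rho$, all types choose $j$. Each of them adds at most $\rho+O(\rho\bar p)+\mu\sum_\ell w_\ell\one[e_\ell=1]$ to the idle utility. The continuous part of $\Gamma_0$ gives mass $O(\bar p)$ to the events $e_\ell=1$. The atom has $e_1=e_2=0$, and it has $e_3=1$ only if $1-y\le w^3x$. Summing these contributions proves the second claim.
\end{proof}

There are only eight effort values, so the best response to $p$ changes at no more than seven types. Say that $p$ \emph{touches} $i$ if one of these types lies in one of the two intervals modified by $\Gamma_i$. Every contract touches an $O(\gamma)$ fraction of the indices. If $p$ does not touch $i$, then the outcome has the same law under $\Gamma_0$ and $\Gamma_i$, and $U_i(p)=U_0(p)$. Let $\mathrm{KL}_i(p)$ be the divergence $\mathrm{KL}(\cdot\|\cdot)$ between the outcome laws under $\Gamma_0$ and $\Gamma_i$, in this order.

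\begin{lemma}\label{lem:info}
For every contract $p$, $\ \frac1K\sum_i\mathrm{KL}_i(p)=O\big(w^{15}(\Delta(p)+\eta)\big)$.
\end{lemma}
\begin{proof}
The probability of each outcome varies by at most a constant factor across actions, and $\Gamma_i$ moves mass $O(\gamma)$. Hence $\mathrm{KL}_i(p)=O(\gamma^2)$, and the average is $O(\gamma^3)=O(w^{18})$. This suffices when $\Delta(p)=\Omega(w^3)$. By Lemma~\ref{lem:cost}, we may therefore assume that $p$ is regular with index $j$, that $\bar p\le w^3$, and that
\[
0\le\sigma:=1-y\le w^3x\le w^3\bar p\le\gamma .
\]
Put $a=wx\le w\bar p$. Only the choices of $e_1$ and $e_2$ now vary on the modified intervals. So $\mathrm{KL}_i(p)=O(X_i^2+Y_i^2)$, where $X_i$ and $Y_i$ are the changes in the probabilities of $\omega^\star$ and $\omega_0$.

The types with $e_1=1$ or $e_2=1$ lie in two intervals of length $2a$. The mass that $|\Gamma_i-\Gamma_0|$ gives to these intervals is always $O(\gamma)$, and its average over $i$ is $O(\gamma(a+1/K))$. Thus the average of $X_i^2$ is
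\[
O\big(w^2\gamma^2(a+1/K)\big)=O(w^{15}\bar p+w^{24}).
\]

To bound $Y_i$, let $u=t_j-t_i$ and $\chi(v)=\mathrm{sgn}(v)(\gamma-|v|)_+$. The indices with $\big||u|-a\big|\le\sigma$ form an $O(\sigma+1/K)$ fraction, and for them we use $|Y_i|=O(\gamma)$. For the other indices, no threshold meets a new atom. The distribution functions of $\Gamma_i$ and $\Gamma_0$ differ by $\bar t_i\chi(v)/4$ at $t_i+v$ and by $t_i\chi(v)/4$ at $\bar t_i+v$, for $v\neq0$ and within the respective halves of $[0,1]$. Therefore
\[
Y_i=\frac\mu4\sum_\pm\Big[t_j\bar t_i\,\chi(u\pm a-t_j\sigma)+\bar t_jt_i\,\chi(-u\pm a-\bar t_j\sigma)\Big].
\]
Dropping the shifts that involve $\sigma$ moves no argument across $0$, so it changes $Y_i$ by $O(\sigma)$. The function $\chi$ is odd and $t_j\bar t_i-\bar t_jt_i=u$. Hence
\[
Y_i=\frac\mu4\,u\,\big[\chi(u-a)+\chi(u+a)\big]+O(\sigma)=O\big((a+\gamma)\gamma+\sigma\big).
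\]
Moreover, $Y_i=0$ unless $p$ touches $i$. So the average of $Y_i^2$ is
\[
O\big(\gamma^2(\sigma+1/K)+\gamma^3(a+\gamma)^2+\gamma\sigma^2\big)=O(w^{15}\bar p+w^{22}).
\]
Finally, $\bar p\le16\Delta(p)$.
\end{proof}

\paragraph{Conclusion.}
Let $w=c_1T^{-1/22}$ for a small constant $c_1$. Then $n=27K+1=O(T^{5/11})$ and $m=D+3=O(\log T)$. Give round $t$ the weight $\Delta(p_t)+\eta\in[\eta,3]$. Stop the interaction as soon as the total weight reaches $\eta T$, which happens by round $T$.

By Lemma~\ref{lem:info} and the chain rule, the divergence between the stopped interactions under $\Gamma_0$ and $\Gamma_i$, averaged over $i$, is $O(w^{15}(\eta T+3))$. This is at most $1/100$.

Let $E_i$ be the event that, in the stopped interaction, the rounds that do not touch $i$ have total weight at least $\eta T/2$. Each round touches an $O(\gamma)$ fraction of the indices. By Markov's inequality, on every run $E_i$ holds for all but an $O(\gamma)$ fraction of the indices. By Pinsker's inequality, some $i$ therefore has $\Pr_{\Gamma_i}[E_i]\ge1/2$.

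By \eqref{eq:opti}, a round that does not touch $i$ has regret at least $\Delta(p_t)+\mu\eta/2$ under $\Gamma_i$. This is at least $\mu/2$ times its weight, and all other rounds have nonnegative regret. Hence $R_T=\Omega(\eta T)=\Omega(T^{15/22})$. \qed

\begin{thebibliography}{CCLXZ25}\small
\bibitem[ADT21]{ADT21} T.~Alon, P.~D\"utting, I.~Talgam-Cohen. Contracts with private cost per unit-of-effort. EC 2021.
\bibitem[ASZ26]{ASZ26} R.~Ai, D.~Simchi-Levi, H.~Zhong. Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353, 2026.
\bibitem[BCC25]{BCC25} M.~Bernasconi, M.~Castiglioni, A.~Celli. Single-dimensional contract design: efficient algorithms and learning. arXiv:2502.11661, 2025.
\bibitem[BCK12]{BCK12} S.~Bubeck, N.~Cesa-Bianchi, S.~Kakade. Towards minimax policies for online linear optimization with bandit feedback. COLT 2012.
\bibitem[Ber+23]{Ber23} M.~Bernasconi, M.~Castiglioni, A.~Celli, A.~Marchesi, F.~Trov\`o, N.~Gatti. Optimal rates and efficient algorithms for online Bayesian persuasion. ICML 2023.
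\bibitem[Bro76]{Bro76} E.~M.~Bronshtein. $\varepsilon$-entropy of convex sets and functions. Siberian Mathematical Journal 17, 1976.
\bibitem[CCLXZ25]{CCLXZ25} M.~Castiglioni, J.~Chen, M.~Li, H.~Xu, S.~Zuo. A reduction from multi-parameter to single-parameter Bayesian contract design. SODA 2025.
\bibitem[Cha+17]{Cha17} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, L.~Trevisan. From Gap-ETH to FPT-inapproximability: Clique, Dominating Set, and more. FOCS 2017.
\bibitem[CMG22]{CMG22} M.~Castiglioni, A.~Marchesi, N.~Gatti. Bayesian agency: linear versus tractable contracts. Artificial Intelligence 307, 2022.
\bibitem[DFPS25]{DFPS25} P.~D\"utting, M.~Feldman, T.~Ponitka, E.~Soumalias. The pseudo-dimension of contracts. arXiv:2501.14474, 2025.
\bibitem[DRT21]{DRT21} P.~D\"utting, T.~Roughgarden, I.~Talgam-Cohen. The complexity of contracts. SIAM Journal on Computing 50, 2021.
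\bibitem[Gil08]{Gil08} M.~B.~Giles. Multilevel Monte Carlo path simulation. Operations Research 56, 2008.
\bibitem[GSW21]{GSW21} G.~Guruganesh, J.~Schneider, J.~Wang. Contracts under moral hazard and adverse selection. EC 2021.
\bibitem[KL03]{KL03} R.~Kleinberg, T.~Leighton. The value of knowing a demand curve: bounds on regret for online posted-price auctions. FOCS 2003.
\bibitem[KW60]{KW60} J.~Kiefer, J.~Wolfowitz. The equivalence of two extremum problems. Canadian Journal of Mathematics 12, 1960.
\bibitem[Lin21]{Lin21} B.~Lin. Constant approximating $k$-clique is W[1]-hard. STOC 2021.
\bibitem[LSW20]{LSW20} T.~Lattimore, C.~Szepesv\'ari, G.~Weisz. Learning with good feature representations in bandits and in RL with a generative model. ICML 2020.
\bibitem[PBC26]{PBC26} R.~Poiani, M.~Bernasconi, A.~Celli. Regret minimization in single-dimensional contract-design with binary actions. arXiv:2606.06125, 2026.
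\bibitem[Zhu+23]{Zhu23} B.~Zhu, S.~Bates, Z.~Yang, Y.~Wang, J.~Jiao, M.~I.~Jordan. The sample complexity of online contract design. EC 2023.
\end{thebibliography}

\end{document}
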